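\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\D}{\mathbb{D}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bbA}{\mathbb{A}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cIC}{\mathcal{IC}}
\newcommand{\qg}[1]{\mathcal{Q}_G(#1)}
\newcommand{\Db}[1]{\mathcal{D}^{\mathrm b}_G(#1)}
\newcommand{\ssm}{\smallsetminus}
\DeclareMathOperator{\alt}{alt}
\DeclareMathOperator{\cod}{cod}
\DeclareMathOperator{\scod}{scod}
\DeclareMathOperator{\St}{St}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
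\DeclareMathOperator{\Spec}{Spec}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\title[Purity, resonance, and push-forward]{Purity, resonance, and proper push-forward for staggered sheaves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Achar and Treumann stated purity and decomposition theorems for staggered sheaves, modelled on those for $\ell$-adic perverse sheaves. We determine when these statements are true. They can fail, even for the middle perversity on an affine space, and then there may be no weight function at all. They hold throughout a congruence class of perversities if and only if a numerical nonresonance condition is satisfied, and nonresonant perversities exist after rescaling the $s$-structure. We also prove decomposition theorems for morphisms. With no nonresonance hypothesis, push-forward along a proper map compatible with the $s$-structures and perversities preserves purity and semisimplicity. A second theorem treats projective equivariant maps from arbitrary smooth varieties.
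\end{abstract}

\maketitle

\section{Introduction}

Three theorems govern the weights of $\ell$-adic sheaves over a finite field. Simple perverse sheaves are pure. A pure complex splits, over the algebraic closure, into shifted simple perverse sheaves~\cite{bbd}. Push-forward along a proper map preserves purity~\cite{del}. Together they show that the proper push-forward of a simple perverse sheaf is a semisimple complex.

Now let an algebraic group $G$ act on a scheme $X$ with finitely many orbits. An \emph{$s$-structure} attaches an integer, the \emph{step}, to each irreducible equivariant bundle on each orbit. From an $s$-structure and an integer-valued function $r$ on the set of orbits, called a \emph{perversity}, one obtains a $t$-structure on the equivariant coherent derived category $\Db X$~\cite{a,at:bs}. The objects of its heart are the \emph{staggered sheaves}. Achar and Treumann stated analogues of the first two theorems above, for two notions of purity~\cite[Theorems~6.5, 10.2, 11.5]{at}. Their ``skew'' statements are made for every recessed, split $s$-structure and every perversity (see also~\cite{a:intro}). Their ``baric'' statements require a moderate perversity, and the middle one for decomposition. All our references to~\cite{at} are to the arXiv version.

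These statements need a further hypothesis. Let $\Gm^2\times\Gm$ act on $\bbA^2$, with the last factor acting trivially, and let $\epsilon$ be the standard character of that factor. There is a recessed, split $s$-structure in which $\epsilon$ has step $1$ at the origin and step $0$ elsewhere, and whose middle perversity is the codimension. The line bundle $\cO(\epsilon)$ is a simple staggered sheaf, because on each boundary orbit it and its dual have step less than the codimension. Its skew degree on the open orbit is $0$. But a sheaf of skew degree $\le0$ has steps $\le0$ at the origin, so $\cO(\epsilon)$ is not skew-pure. Similar examples contradict the other statements. On $\bbA^4$ there are even two simple objects with nonsplit extensions in both directions, so no change in the definition of weight can help.

Our first group of results gives the exact range of validity. Call $r$ \emph{resonant} if there are orbits $C\subset\overline C_0$, and steps $m$ on $C$ and $v$ on $C_0$, such that
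\[
0<(r(C)-m)-(r(C_0)-v)<\dim C_0-\dim C.
\]
Call two perversities \emph{congruent} if they differ by a step on each orbit. For a recessed, split $s$-structure, each of skew purity, skew decomposition and baric decomposition holds for all perversities congruent to $r$ if and only if $r$ is nonresonant (Theorems~\ref{thm:skew} and~\ref{thm:decomp}). Moderation and self-duality play no role. There is a similar equivalence for baric purity (Theorem~\ref{thm:baric}). After a rescaling of the $s$-structure, most perversities are nonresonant. For a single, arbitrary perversity we give a cohomological criterion for purity, the optimal bound on its failure, and a decomposition of every skew-pure object into classified indecomposables (Proposition~\ref{prop:crit} and Theorem~\ref{thm:indec}).

Our second group of results concerns the third $\ell$-adic theorem, which has no counterpart in~\cite{at}. Push-forward along a proper map compatible with the $s$-structures and perversities preserves both kinds of purity. It also takes simple staggered sheaves to semisimple ones, \emph{whether or not they are pure} (Theorem~\ref{thm:proper}). For a projective equivariant map from any smooth variety, with any number of orbits, we prove purity and decomposition for the direct images of $\cO$, of the canonical bundle, and of its square roots (Theorem~\ref{thm:smooth}).

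Several ingredients come from earlier work. The injective resolutions in Section~\ref{sect:bideg} are those of~\cite[Proposition~8.4]{at}. The filtration used there is a form of the weight truncation along a stratum in~\cite{at:bs,hl}. The classification in Theorem~\ref{thm:indec} follows the argument for parity sheaves~\cite{jmw}. The estimate in Section~\ref{sect:smooth} uses Teleman's method~\cite{tel}, and the resulting splitting is analogous to Koll\'ar's~\cite{kol}.

The paper is organized as follows. Section~\ref{sect:prelim} fixes notation. Section~\ref{sect:bideg} attaches to a complex two subsets of $\Z^2$ for each orbit, and Section~\ref{sect:ic} locates these subsets for a simple staggered sheaf. The purity and decomposition theorems follow in Sections~\ref{sect:purity} and~\ref{sect:decomp}. Sections~\ref{sect:proper} and~\ref{sect:smooth} treat push-forward, and Section~\ref{sect:ex} contains the examples.

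\section{Preliminaries and Notation}
\label{sect:prelim}

Throughout, $G$ is a smooth affine algebraic group over a field $\Bbbk$, and $X$ is a separated $G$-scheme of finite type with finitely many orbits. We follow the conventions of~\cite[Section~2]{at}. In particular, sheaves and subschemes are equivariant unless stated otherwise. We write $\qg X$ for the category of quasicoherent sheaves, and regard $\Db X$ as a full subcategory of $D^+(\qg X)$.

For an orbit $C$, put $\partial C=\overline C\ssm C$. A bundle on $C$ is identified with its push-forward to $X\ssm\partial C$. We write $C<C_0$ if $C\subset\partial C_0$, and then put
\[
c=c(C_0,C)=\dim C_0-\dim C.
\]
Let $\ell$ be the largest of these numbers, or $1$ if all orbits are closed.

\subsection{$s$-structures and duality}

Fix a recessed $s$-structure on $X$. By~\cite[\S2.2]{at} and~\cite[Theorem~1.1]{as}, this amounts to assigning a step to each irreducible bundle on each orbit $C$, subject to the conditions below. The \emph{steps} of a bundle are those of its composition factors.
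\begin{enumerate}
\item[(S1)] Every bundle on $C$ has a finite increasing filtration whose $m$th subquotient has no step other than $m$.
\item[(S2)] The tensor product of irreducible bundles of steps $m$ and $m'$ has no step other than $m+m'$.
\item[(S3)] The conormal bundle of $C$ has negative steps.
\end{enumerate}
The $s$-structure is \emph{split} if extensions between irreducible bundles of equal step on an orbit are trivial. The steps occurring on $C$ form a subgroup $\St(C)\subset\Z$. Multiplying all steps by a positive integer preserves (S1)--(S3) and splitness.

Fix a dualizing complex $\omega_X$, with duality functor $\D$. Its $!$-restriction to $C$ is a line bundle of step $\alt C$, placed in degree $\cod C$. We have $c(C_0,C)=\cod C-\cod C_0$. Put $\scod=\alt+\cod$.

\subsection{Staggered, baric, and skew degrees}

Let $r$ and $q$ be integer-valued functions on the set of orbits, called the \emph{perversity} and the \emph{baric perversity}. Their duals are $\bar r=\scod-r$ and $\hat q=2\alt-q$. The \emph{middle} perversities are $r=\frac12\scod$, when this is integral, and $q=\alt$. Define functions on $\Z^2$ by
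\begin{align*}
\tau_C(k,m)&=k+m-r(C),\\
\beta_C(k,m)&=2m-q(C),\\
\kappa_C(k,m)&=m-k-r(C)+\cod C.
\end{align*}
An object $\cF\in\Db X$ has \emph{staggered degree $\le w$} if $\tau_C(k,m)\le w$ whenever $m$ is a step of the bundle $h^k(\cF)|_C$. Using $\beta$ or $\kappa$ instead defines \emph{baric} or \emph{skew degree $\le w$}. In each case, $\cF$ has degree $\ge w$ if $\D\cF$ has degree $\le -w$ for the dual perversity. These are the categories of~\cite[\S\S2.4, 2.5, 9, 10]{at}.

An object is \emph{pure} (resp.~\emph{skew-pure}) of degree $w$ if its baric (resp.~skew) degree is both $\le w$ and $\ge w$. It is a \emph{staggered sheaf} if its staggered degree is both $\le0$ and $\ge0$. We call $q=2r-\cod$ the baric perversity \emph{associated} to $r$. For this choice $\beta=\tau+\kappa$. The two middle perversities are associated.

We use the following results, which do not depend on~\cite{at}.

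\begin{thm}[{\cite[Sections~6 and~8]{at:bs}}]\label{thm:known}\
\begin{enumerate}
\item Baric degree defines a bounded baric structure, whose truncation functors commute with restriction to open subschemes. In particular, every object is an iterated extension of pure ones.
\item Staggered degree defines a bounded $t$-structure, with cohomology functors ${}^rh^n$, whose heart is a finite-length category.
\item Let $\cL$ be an irreducible bundle of step $v$ on $C_0$. There is a unique object $\cIC(C_0,\cL)$ that restricts to $\cL[v-r(C_0)]$ on $X\ssm\partial C_0$ and is a staggered sheaf for both perversities obtained by adding $1$ or $-1$ to $r$ on $\partial C_0$. These objects are exactly the simple staggered sheaves.
\end{enumerate}
\end{thm}

\section{Bidegrees along an Orbit}
\label{sect:bideg}

In this section we express all three kinds of degree through subsets of $\Z^2$. Fix an orbit $C$. For constructions along $C$ we replace $X$ by an open neighborhood in which $C$ is closed; the choice of neighborhood does not matter. Let $\cI$ be the ideal of $C$, and let $j$ be the inclusion of its complement. Call a sheaf \emph{torsion} if it is set-theoretically supported on $C$. Coherent torsion sheaves have finite length, and their composition factors are irreducible bundles on $C$.

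\begin{lem}\label{lem:W}
The identity functor of $\qg X$ has an increasing family of exact subfunctors $W_m$, with subquotients $\gr_m=W_m/W_{m-1}$, such that for coherent $\cF$:
\begin{enumerate}
\item $\cF/W_m\cF$ is torsion, and its composition factors are the factors of step $>m$ of $\cF/\cI^n\cF$ for $n\gg0$;
\item $\gr_m\cF$ is a bundle on $C$, and the largest $m$ with $\gr_m\cF\ne0$ is the largest step of $\cF|_C$.
\end{enumerate}
\end{lem}
\begin{proof}
Consider an extension $0\to\cL'\to\cE\to\cL\to0$ on $X$ of irreducible bundles, where $\cL$ has smaller step than $\cL'$. The multiplication map $\cI/\cI^2\otimes\cL\to\cL'$ vanishes by (S2) and (S3). So $\cE$ is a bundle on $C$, and the extension splits by (S1). It follows that coherent torsion sheaves have a unique increasing filtration $W$ by steps, and that it is functorial and exact.

Let $\cF$ be coherent, and suppose that $\cF|_C$ has steps $\le b$. Then $\cI^n\cF/\cI^{n+1}\cF$ has steps $\le b-n$. Hence the quotient $Q_m\cF$ of $\cF/\cI^n\cF$ by its subsheaf $W_m$ is independent of $n\gg0$. By the Artin--Rees lemma, $Q_m$ is exact. Put $W_m\cF=\ker(\cF\to Q_m\cF)$, and extend to $\qg X$ by filtered colimits. The same bound on steps shows that a torsion sheaf with a single step is killed by $\cI$, and it gives the last assertion.
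\end{proof}

We call $m$ a \emph{step} of a sheaf $\cF$ along $C$ if $\gr_m\cF\ne0$. The steps of $W_n\cF$ and of $\cF/W_n\cF$ are the steps of $\cF$ that are $\le n$ and $>n$, respectively. A torsion sheaf with no steps is zero, and a coherent sheaf with no steps vanishes near $C$. For a complex $\cM$, let
\[
\Sigma(\cM)=\{(k,m)\mid\gr_mh^k(\cM)\ne0\}
\]
be its set of \emph{bidegrees}. For $\cF\in\Db X$, put
\[
\Sigma^*_C(\cF)=\Sigma(\cF),\qquad
\Sigma^!_C(\cF)=\Sigma(R\Gamma_C\cF),\qquad
\Lambda_C(\cF)=\Sigma(Rj_*j^*\cF).
\]
Finally, let $\Pi=\{(a,b)\mid 0\le a\le b\}$ if the $s$-structure is split, and let $\Pi=\Z_{\ge0}^2$ otherwise.

\begin{lem}\label{lem:ext}\
\begin{enumerate}
\item A torsion sheaf with steps $\ge v$ has an injective resolution $\cE^\bullet$ by torsion sheaves with steps $\ge v$. In the split case we may take $\cE^n$ to have steps $\ge v+n$.
\item Let $\cF\in\Db X$, and let $\cM\in D^+(\qg X)$ have torsion cohomology. If $\Sigma(\cF)$ is disjoint from $\Sigma(\cM)+\Pi$, then $\Hom(\cF,\cM)=0$.
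\item In the split case, let $\cT\in\Db X$ have torsion cohomology. If one of $\tau_C$, $\beta_C$, $\kappa_C$ is constant on $\Sigma(\cT)$, then $\cT$ is a direct sum of shifted irreducible bundles.
\end{enumerate}
\end{lem}
\begin{proof}
(1) Let $\cE$ be the injective hull of the given sheaf $\cM$. It is torsion by the Artin--Rees lemma. The subsheaf $W_{v-1}\cE$ meets $\cM$ trivially, so it vanishes. In the split case $W_v\cE$ is then semisimple, hence contained in $\cM$, and $\cE/\cM$ has steps $\ge v+1$. Now iterate.

(2) If $\Hom(\cF,\cM)\ne0$, then $\Ext^n(h^k\cF,h^{k-n}\cM)\ne0$ for some $k$ and some $n\ge0$. Let $m$ be the largest step of $h^k\cF$. We claim that $(k,m)\in\Sigma(\cM)+\Pi$. This is clear if the steps of $h^{k-n}\cM$ are unbounded below. Otherwise, let $v$ be the least of them, and resolve as in (1). There is a nonzero map $h^k\cF\to\cE^n$, and its image has a step. Thus $m\ge v$, and $m\ge v+n$ in the split case.

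(3) Each nonzero $h^k\cT$ has a single step $m_k$, so it is semisimple. For $k>k'$ we have $m_k-m_{k'}\le k-k'$. By (2), $\Ext^{k-k'+1}(h^k\cT,h^{k'}\cT)=0$, so $\cT$ is the sum of its shifted cohomology sheaves.
\end{proof}

\begin{prop}\label{prop:dual}
For $\cF\in\Db X$, we have $\Sigma^!_C(\D\cF)=(\cod C,\alt C)-\Sigma^*_C(\cF)$.
\end{prop}
\begin{proof}
The functor $\D$ sends an irreducible bundle of step $m$ to one of step $\alt C-m$, placed in degree $\cod C$. This proves the claim when $\cF$ has torsion cohomology, and in particular for $\cF/W_n\cF$. Since $n$ is arbitrary, it remains to show that $\cM=R\Gamma_C\D(W_n\cF)$ has no step $\le b$, where $b=\alt C-n-1$.

Suppose it has one. Choose an irreducible subsheaf $\cL$ of the lowest nonzero cohomology sheaf $h^k(W_b\cM)$. By Lemma~\ref{lem:ext}(2), $\cL$ has no nonzero map to any shift of $\cM/W_b\cM$. Therefore
\[
0\ne\Hom(\cL[-k],W_b\cM)=\Hom(\cL[-k],\cM)=\Hom(W_n\cF,(\D\cL)[k]).
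\]
But $\D\cL$ has step $>n$, so the last group vanishes by the same lemma.
\end{proof}

\begin{cor}\label{cor:hom}
Let $\cF,\cG\in\Db X$.
\begin{enumerate}
\item $\cF$ has staggered degree $\le w$ if and only if $\tau_C\le w$ on $\Sigma^*_C(\cF)$ for all $C$. It has staggered degree $\ge w$ if and only if $\tau_C\ge w$ on $\Sigma^!_C(\cF)$ for all $C$. The same holds for baric and skew degrees, with $\beta$ and $\kappa$.
\item Let $V\subset X$ be open. The map $\Hom(\cF,\cG)\to\Hom(\cF|_V,\cG|_V)$ is injective if $\Sigma^*_C(\cF)$ is disjoint from $\Sigma^!_C(\cG)+\Pi$ for all $C\not\subset V$. It is surjective if this holds with $\cG[1]$ in place of $\cG$.
\item If $\cF$ has baric degree $\le w$ and $\cG$ has baric degree $\ge w+1$, then $\Hom(\cF,\cG)=0$. In the split case, the same holds for skew degree.
\end{enumerate}
\end{cor}
\begin{proof}
Part (1) follows from Lemma~\ref{lem:W}(2) and Proposition~\ref{prop:dual}. For (2), remove one closed orbit at a time, and apply Lemma~\ref{lem:ext}(2) to the first term of the triangle $R\Gamma_C\cG\to\cG\to Rj_*j^*\cG\to$. Part (3) is the case $V=\varnothing$.
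\end{proof}

The boundary condition in Theorem~\ref{thm:known}(3) now reads
\begin{equation}\label{eqn:ic}
\tau_C\le-1\text{ on }\Sigma^*_C(\cF)\quad\text{and}\quad
\tau_C\ge1\text{ on }\Sigma^!_C(\cF)\qquad\text{for all }C<C_0.
\end{equation}
By Corollary~\ref{cor:hom}(2), restriction to $X\ssm\partial C_0$ is fully faithful on objects satisfying~\eqref{eqn:ic}.

\section{Intermediate Extensions}
\label{sect:ic}

The functions $\tau_C$, $\beta_C$, $\kappa_C$ cut $\Z^2$ along lines of three different slopes. We can compare the three cuts because the bidegrees of a simple object lie in a narrow strip.

\begin{lem}\label{lem:strip}
Let $\cF\in\Db X$ have support $\overline C_0$, and suppose that it is concentrated in degree $d$ off $\partial C_0$. Assume that $\Sigma^*_C(\cF)\cap\Sigma^!_C(\cF)=\varnothing$ for all $C<C_0$. Then for every such $C$,
\begin{equation}\label{eqn:link}
\Lambda_C(\cF)=\Sigma^*_C(\cF)\cup\bigl(\Sigma^!_C(\cF)-(1,0)\bigr).
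\end{equation}
Every $(k,m)\in\Lambda_C(\cF)$ satisfies $d\le k\le d+c-1$, and both extreme values occur.
\end{lem}
\begin{proof}
The maps $\gr_mh^k(R\Gamma_C\cF)\to\gr_mh^k(\cF)$ vanish by assumption, so the long exact sequence gives~\eqref{eqn:link}.

We prove $k\ge d$ by descending induction on $C$. Work on the open set formed by $C$ and the orbits $C'>C$. By induction $j^*\cF$ lives in degrees $\ge d$, and hence so does $Rj_*j^*\cF$. The value $k=d$ occurs because the support of $h^d(\cF)$ is closed and contains $C_0$.

The object $\D\cF$ satisfies the same hypotheses, with $\cod C_0-d$ in place of $d$. By~\eqref{eqn:link} and Proposition~\ref{prop:dual}, $\Lambda_C(\D\cF)=(\cod C-1,\alt C)-\Lambda_C(\cF)$. This gives the assertions about the upper bound.
\end{proof}

Let $\cS=\cIC(C_0,\cL)$, where $\cL$ has step $v$, and put $d=r(C_0)-v$. The only bidegree of $\cS$ along $C_0$ is $(d,v)$. So if $\cS$ is pure or skew-pure, its degree must be
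\[
b(\cS)=2v-q(C_0)\qquad\text{or}\qquad w(\cS)=\cod C_0-2d,
\]
respectively. For $C<C_0$, define
\begin{align*}
E=E(C_0,C)&=r(C)-r(C_0)+\St(C)+\St(C_0)\subset\Z,\\
\theta=\theta(C_0,C)&=r(C)-r(C_0)-\tfrac12\bigl(q(C)-q(C_0)\bigr).
\end{align*}
If $q$ is associated to $r$, then $\theta=c/2$ and $b(\cS)=w(\cS)$.

\begin{defn}
The \emph{profile} of $\cS$ at $C<C_0$ is the set of pairs
\[
(i,e)=(k-d,\ r(C)-m-d),\qquad (k,m)\in\Lambda_C(\cS).
\]
\end{defn}

Every such pair has $e\in E$, and $0\le i\le c-1$ by Lemma~\ref{lem:strip}. Since $\tau_C(k,m)=i-e$, equations~\eqref{eqn:ic} and~\eqref{eqn:link} match the profile with the bidegrees of $\cS$ as follows:
\begin{equation}\label{eqn:table}
\begin{array}{c|c|c|c}
&\text{bidegree}&\beta_C-b(\cS)&\kappa_C-w(\cS)\\ \hline
i<e&(k,m)\in\Sigma^*_C(\cS)&2(\theta-e)&c-i-e\\
i\ge e&(k+1,m)\in\Sigma^!_C(\cS)&2(\theta-e)&c-1-i-e
\end{array}
\end{equation}

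\begin{defn}
We write $r'\equiv r$ if $r'(C)-r(C)\in\St(C)$ for all $C$. The perversity $r$ is \emph{nonresonant} if, for all $C<C_0$, no $e\in E(C_0,C)$ satisfies $0<e<c(C_0,C)$.
\end{defn}

The sets $E$, and hence nonresonance, depend only on the congruence class of $r$.

\begin{lem}\label{lem:realize}
Let $C<C_0$, let $e\in E(C_0,C)$, and let $i$ be $0$ or $c-1$. For some $r'\equiv r$, the pair $(i,e)$ lies in the profile at $C$ of a simple object of perversity $r'$ with support $\overline C_0$.
\end{lem}
\begin{proof}
Write $e=(r(C)-m_1)-(r(C_0)-v)$ with $m_1\in\St(C)$ and $v\in\St(C_0)$. Take $\cL$ of step $v$, and put $\cS=\cIC(C_0,\cL)$. By Lemma~\ref{lem:strip}, $\Lambda_C(\cS)$ contains a point $(d+i,m)$. Obtain $r'$ from $r$ by adding $m-m_1$ at $C$. This does not change $\cS$ on the union of the orbits $C'>C$, so it does not change $\Lambda_C(\cS)$. The point $(d+i,m)$ now corresponds to $(i,e)$.
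\end{proof}

\section{The Purity Theorems}
\label{sect:purity}

We begin with what is true for an arbitrary perversity.

\begin{prop}\label{prop:crit}
Let $\cS$ be a simple staggered sheaf.
\begin{enumerate}
\item $\cS$ is pure if and only if its profiles contain no pair with $i<e<\theta$ or $\theta<e\le i$.
\item $\cS$ is skew-pure if and only if its profiles contain no pair with $i<e<c-i$ or $c-i\le e\le i$.
\item $\cS$ has skew degree $\le w(\cS)+(\ell-1)$ and $\ge w(\cS)-(\ell-1)$. For the associated baric degree, the same holds with $\max(\ell-2,0)$ in place of $\ell-1$.
\end{enumerate}
\end{prop}
\begin{proof}
Combine~\eqref{eqn:table} with Corollary~\ref{cor:hom}(1). For (3), note that $e\ge1$ in the first row and $e\le i\le c-1$ in the second.
\end{proof}

Section~\ref{sect:line} shows that the bounds in (3) are attained for every $\ell$. The other assertions in the purity theorems of~\cite{at} follow formally from the purity of simple objects, by the argument used for~\cite[Theorem~10.2]{at}.

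\begin{lem}\label{lem:formal}
Suppose that all simple staggered sheaves are pure. Then $\cF\in\Db X$ has baric degree $\le w$ (resp.~$\ge w$) if and only if all composition factors of all ${}^rh^n(\cF)$ do. Every staggered sheaf has a unique finite increasing filtration whose $w$th subquotient is pure of degree $w$.

If the $s$-structure is split and all simple objects are skew-pure, the same holds for skew degree, with the bound $w+n$ on ${}^rh^n(\cF)$. In this case the subquotients are semisimple.
\end{lem}
\begin{proof}
The conditions on composition factors are sufficient, by stability under extensions. Conversely, let $\cF$ have degree $\le w$, and let $\cS$ be a simple quotient of its top cohomology ${}^rh^n(\cF)$. The map $\cF\to\cS[-n]$ is nonzero, so $\cS[-n]$ has degree $\le w$ by Corollary~\ref{cor:hom}(3). The cocone again has degree $\le w$, and we conclude by induction on the total length of the cohomology. The case of degree $\ge w$ is symmetric.

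The same corollary gives $\Ext^1(\cS,\cS')=0$ when $b(\cS)<b(\cS')$ in the baric case, and when $w(\cS)\le w(\cS')$ in the skew case. This yields the filtrations, as in~\cite[5.3.5--5.3.6]{bbd}, and the semisimplicity.
\end{proof}

\begin{thm}[Baric Purity]\label{thm:baric}
The following conditions on $(r,q)$ are equivalent.
\begin{enumerate}
\item For all $C<C_0$, no $e\in E$ satisfies $0<e<\theta$ or $\theta<e<c$.
\item For every $r'\equiv r$, all simple staggered sheaves of perversity $r'$ are pure for the baric perversity $q+2(r'-r)$.
\end{enumerate}
\end{thm}
\begin{proof}
The change of perversities in (2) affects neither $E$ nor $\theta$. Since $0\le i\le c-1$, condition (1) excludes the pairs listed in Proposition~\ref{prop:crit}(1). If (1) fails for some $e$, then $(0,e)$ or $(c-1,e)$ is such a pair, and it occurs by Lemma~\ref{lem:realize}.
\end{proof}

\begin{thm}[Skew Purity]\label{thm:skew}
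The perversity $r$ is nonresonant if and only if, for every $r'\equiv r$, all simple staggered sheaves of perversity $r'$ are skew-pure.
\end{thm}
\begin{proof}
Each pair listed in Proposition~\ref{prop:crit}(2) has $0<e<c$. Conversely, if $e\in E$ and $0<e<c$, then $(0,e)$ is such a pair, and it occurs by Lemma~\ref{lem:realize}.
\end{proof}

\begin{cor}\label{cor:dilate}
Simple staggered sheaves are skew-pure for every perversity if and only if $\ell=1$. If all steps are divisible by $N$, the following hold.
\begin{enumerate}
\item For $N\ge\ell$, any perversity congruent modulo $N$ to $0$ or to $\cod$ is nonresonant.
\item The proportion of classes modulo $N$ that contain a resonant perversity is at most $\frac1N\sum_{C<C_0}(c(C_0,C)-1)$.
\item For $N\ge2\ell-1$, the statement of~\cite[Theorem~6.5]{at} holds: if $r$ is moderate, all simple objects are pure for $q=\alt$.
\end{enumerate}
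\end{cor}
\begin{proof}
If $\ell=1$, no perversity is resonant. If $c(C_0,C)\ge2$, any $r$ with $r(C)-r(C_0)=1$ is resonant. Parts (1) and (2) follow from $E\subset r(C)-r(C_0)+N\Z$.

For $q=\alt$ we have $E\subset\theta+\frac N2\Z$, and one of the moderation inequalities~\cite[(6.2)]{at} says that $0\le\theta\le c$. An integer violating Theorem~\ref{thm:baric}(1) would satisfy $0<|e-\theta|\le c-1<N/2$, which is impossible.
\end{proof}

\section{The Decomposition Theorems}
\label{sect:decomp}

In this section the $s$-structure is split. We first describe all skew-pure objects, with no condition on $r$.

\begin{thm}\label{thm:indec}
For each pair $(C_0,\cL)$ there is a unique indecomposable skew-pure object $\cP(C_0,\cL)$ that agrees with $\cIC(C_0,\cL)$ off $\partial C_0$. Every skew-pure object is a finite direct sum of shifts of these, with uniquely determined multiplicities.
\end{thm}
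\begin{proof}
Spaces of morphisms between coherent sheaves are finite-dimensional. Indeed, by induction on the number of orbits we may assume that the target is torsion, then that it is irreducible, and in that case a morphism is determined on one fiber. The kernel of $\End(\cF)\to\prod_k\End(h^k\cF)$ is nilpotent, and idempotents split in $\Db X$. Hence $\Db X$ is a Krull--Schmidt category.

For existence, it suffices to extend a skew-pure object of degree $w$ across a closed orbit $C$, and at the end to take a summand. Choose any extension $\cF\in\Db X$~\cite[Corollary~2]{bez}. Replacing it by $\D W_n\D\cF$ with $n\ll0$, we may assume that $\kappa_C\ge w$ on $\Sigma^!_C(\cF)$. Now choose $n'$ such that $\kappa_C\le w$ on $\Sigma^*_C(W_{n'}\cF)$.

The complex $\cT=\cF/W_{n'}\cF$ is an iterated extension of shifted irreducible bundles. For two such objects $A,B$ with $\kappa_C(A)\le w<\kappa_C(B)$, Lemma~\ref{lem:ext}(2) gives $\Hom(A,B[1])=0$. So the factors can be reordered to give a triangle $\cT'\to\cT\to\cT''\to$ with $\kappa_C\le w$ on $\Sigma(\cT')$ and $\kappa_C>w$ on $\Sigma(\cT'')$. Let $\cP$ be the cocone of $\cF\to\cT''$. The triangles
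\[
W_{n'}\cF\to\cP\to\cT'\to\qquad\text{and}\qquad\cT''[-1]\to\cP\to\cF\to
\]
show that $\cP$ has skew degree $\le w$ and $\ge w$.

Next, let $\cF$ be any indecomposable skew-pure object. Choose an open set $V$ meeting its support in a single orbit $C_0$. By Corollary~\ref{cor:hom}(2), restriction to $V$ is full on skew-pure objects of a given degree. So $\End(\cF|_V)$ is local, and $\cF|_V$ is a shift of an irreducible bundle $\cL$ by Lemma~\ref{lem:ext}(3). Lift mutually inverse isomorphisms on $V$ between $\cF$ and the corresponding shift of $\cP(C_0,\cL)$. Both endomorphism rings are local, so both composites are invertible. This proves uniqueness and the classification.
\end{proof}

Call a complex \emph{semisimple} if it is a direct sum of shifts of simple staggered sheaves.

\begin{prop}\label{prop:equiv}
For a fixed $r$, all skew-pure objects are semisimple if and only if all simple staggered sheaves are skew-pure. In that case, all objects pure for the associated baric perversity are semisimple as well.
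\end{prop}
\begin{proof}
By Theorem~\ref{thm:indec}, both conditions say that $\cP(C_0,\cL)\cong\cIC(C_0,\cL)$ for all pairs. Suppose they hold. Since $\beta=\tau+\kappa$, each simple $\cS$ is pure of degree $w(\cS)$. If $\cF$ is pure of degree $w$, Lemma~\ref{lem:formal} shows that all composition factors of the ${}^rh^n(\cF)$ are skew-pure of degree $w$. For two of them, $\Hom(\cS,\cS'[n])=0$ for all $n>0$, by Corollary~\ref{cor:hom}(3). So $\cF$ is semisimple.
\end{proof}

\begin{thm}[Decomposition]\label{thm:decomp}
For a recessed, split $s$-structure, the following conditions on $r$ are equivalent.
\begin{enumerate}
\item $r$ is nonresonant.
\item For every $r'\equiv r$, all skew-pure objects are semisimple.
\item For every $r'\equiv r$, all objects pure for $2r'-\cod$ are semisimple.
\end{enumerate}
\end{thm}
\begin{proof}
Theorem~\ref{thm:skew} and Proposition~\ref{prop:equiv} show that (1) and (2) are equivalent and imply (3).

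Assume (3), and suppose that $e\in E(C_0,C)$ satisfies $0<e<c$. Passing to $\bar r$ preserves (3) and replaces $E$ by $c-E$, so we may assume that $e\le c/2$. Pure objects on an open set extend to pure objects on $X$, by baric truncation. So we may also assume that $C$ is closed. By Lemma~\ref{lem:realize}, after changing $r$ within its class, $(0,e)$ lies in the profile at $C$ of a simple object $\cS$.

Pure objects generate $\Db X$ and are semisimple, so every simple object is a summand of a pure one and is pure. Thus $e=c/2$, and by~\eqref{eqn:table} the largest step $m$ of $\cS$ along $C$ satisfies $2m-q(C)=b(\cS)$. The complex $\gr_m\cS$ is a sum of shifted irreducible bundles, by Lemma~\ref{lem:ext}(3). Projecting to one of them gives a nonzero map $\cS\to\cS'[n]$, where $\cS'$ is simple and $b(\cS')=b(\cS)$. By~\eqref{eqn:ic}, $n>0$. The cocone of this map is pure, hence semisimple, so its map to $\cS$ has a section. This forces $\cS\to\cS'[n]$ to vanish, a contradiction.
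\end{proof}

\section{Proper Push-forward}
\label{sect:proper}

Let $Y$ be another $G$-scheme with finitely many orbits and a recessed $s$-structure, and let $f:Y\to X$ be proper and equivariant. Put $\omega_Y=f^!\omega_X$. Then $Rf_*$ commutes with $\D$, by equivariant Grothendieck duality~\cite{has}. For an orbit $B\subset Y$ we have $\cod f(B)-\cod B=\dim B-\dim f(B)\ge0$.

\begin{defn}
The map $f$ is \emph{compatible} if, for each orbit $B$, pull-back along $B\to f(B)$ takes irreducible bundles of step $m$ to bundles with no step other than $m$.
\end{defn}

\begin{lem}\label{lem:push}
Let $f$ be compatible, and let $\Pi_Y$ be the cone $\Pi$ for $Y$. For $\cF\in\Db Y$,
\[
\Sigma^!_C(Rf_*\cF)\subset\bigcup_{f(B)=C}\bigl(\Sigma^!_B(\cF)+\Pi_Y\bigr).
\]
\end{lem}
\begin{proof}
We may assume that $C$ is closed. The complex $R\Gamma_CRf_*\cF=Rf_*R\Gamma_{f^{-1}(C)}\cF$ is an iterated extension of the complexes $Rg_*R\Gamma_B\cF$, where $f(B)=C$ and $g$ is the restriction of $f$ to $Y\ssm\partial B$. Each nonzero cohomology sheaf of $R\Gamma_B\cF$ has a least step, by Proposition~\ref{prop:dual}. Resolve it as in Lemma~\ref{lem:ext}(1). By the hypercohomology spectral sequence, it suffices to show that if $\cE$ is torsion along $B$ with steps $\ge v$, then the torsion sheaf $g_*\cE$ has steps $\ge v$.

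If not, $W_{v-1}g_*\cE$ contains an irreducible bundle $\cL$ of step $<v$, and we get a nonzero map $g^*\cL\to\cE$. But $g^*\cL$ has steps $<v$ along $B$, by compatibility and Lemma~\ref{lem:W}(2).
\end{proof}

\begin{thm}[Proper Push-forward]\label{thm:proper}
Let $f:Y\to X$ be proper and compatible.
\begin{enumerate}
\item If $q_Y\ge q_X\circ f$ and $\hat q_Y\ge\hat q_X\circ f$, then $Rf_*$ preserves baric degree $\le w$ and $\ge w$, and hence purity.
\end{enumerate}
Suppose now that $r_Y\ge r_X\circ f$ and $\bar r_Y\ge\bar r_X\circ f$.
\begin{enumerate}
\item[(2)] $Rf_*$ is $t$-exact for the staggered $t$-structures.
\item[(3)] If the $s$-structure on $Y$ is split, $Rf_*$ preserves skew degree $\le w$ and $\ge w$, and hence skew-purity.
\item[(4)] If the $s$-structure on $X$ is split, $Rf_*\cIC(B,\cL)$ is a direct sum of simple staggered sheaves with support $\overline{f(B)}$. It vanishes unless $\dim f(B)=\dim B$.
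\end{enumerate}
\end{thm}
\begin{proof}
Let $f(B)=C$, $z\in\Z^2$ and $p\in\Pi_Y$. Under the respective hypotheses,
\[
\beta_C(z+p)\ge\beta_B(z),\qquad\tau_C(z+p)\ge\tau_B(z),\qquad\kappa_C(z+p)\ge\kappa_B(z).
\]
By Lemma~\ref{lem:push}, lower bounds on $\Sigma^!$ along the orbits over $C$ therefore pass to $C$. By duality, so do upper bounds on $\Sigma^*$. This proves (1)--(3).

For (4), put $C_0=f(B)$ and $\cF=Rf_*\cIC(B,\cL)$. This is a staggered sheaf supported in $\overline C_0$. Since $B$ does not lie over any $C<C_0$, the same estimates show that $\cF$ satisfies~\eqref{eqn:ic}. Off $\partial C_0$ it is a sum of shifted irreducible bundles $\cL_i$, by Lemma~\ref{lem:ext}(3). Restriction is fully faithful on objects satisfying~\eqref{eqn:ic}, so $\cF\cong\bigoplus_i\cIC(C_0,\cL_i)$.

Let $z$ be the bidegree of $\cIC(B,\cL)$ along $B$. A bidegree of $\cF$ along $C_0$ has the form $z+p$ and satisfies $\tau_{C_0}(z+p)=0$, which forces $p=0$. If $\cF\ne0$, the same argument for the duals gives $(\cod C_0,\alt C_0)-z=(\cod B,\alt B)-z$. Thus $\dim B=\dim C_0$.
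\end{proof}

We now show that the inequalities on perversities are automatic in the cases of most interest. For the rest of this section and the next, assume that $\Bbbk$ is algebraically closed and that the stabilizers in $X$ are smooth.

Let $H$ be the stabilizer of a point of an orbit. By (S1) and (S2), $\bigoplus_m\gr_m$ is a fiber functor on representations of $H$. It is isomorphic to the forgetful functor~\cite[Theorem~3.2]{dm}. Its grading thus gives a cocharacter $\phi$ of $H$ that acts with weight $m$ on irreducible representations of step $m$. We say that $\phi$ \emph{computes steps}. On any representation, $W_m$ is then the sum of the weight spaces of weight $\le m$.

\begin{prop}\label{prop:auto}
Let $f$ be proper and compatible, and suppose that the stabilizers in $Y$ are also smooth. Then $\alt B\ge\alt f(B)$ for all $B$. If the $s$-structure on $Y$ is split, then $\scod B\ge\scod f(B)$, so the inequalities in Theorem~\ref{thm:proper} hold for the middle perversities, and also for $r_Y=r_X\circ f$ and $q_Y=q_X\circ f$.
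\end{prop}
\begin{proof}
Let $y\in B$ and $x=f(y)$ have stabilizers $H\subset H'$, and let $\phi$ compute steps for $H$. By compatibility it does so for $H'$. Since $H'$ preserves $W$ on a faithful representation, its Lie algebra $\mathfrak h'$ has weights $\le0$. The difference $\alt B-\alt f(B)$ is the sum of the weights on $(\mathfrak h'/\mathfrak h)^*$, so it is nonnegative. For the second inequality, it suffices to show that none of these weights is zero.

Let $M\subset H$ and $M'\subset H'$ be the centralizers of $\phi$. Since $H$ preserves $W$, taking the limit under conjugation by $\phi$ gives a retraction $H\to M$. A representation of $M$ is the sum of its $\phi$-weight spaces, and these are semisimple by splitness. So $M$ is linearly reductive, and the component $Z$ of $M'/M$ through $y$ is affine. Its tangent space is the zero weight space of $\mathfrak h'/\mathfrak h$. We will show that $Z$ is closed in the proper scheme $f^{-1}(x)$, and hence is a point.

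Let $y_1\in\overline Z$ lie in the orbit $B_1$. Its stabilizer lies in $H'$ and contains the image of $\phi$. Each of its irreducible representations is a subquotient of a representation of $H'$, so by compatibility $\phi$ computes steps at $y_1$. Thus $\phi$ has negative weights on the conormal space of $B_1$, while it acts trivially on $\overline Z$. By Nakayama's lemma, the ideal of $\overline B_1$ vanishes on $\overline Z$ near $y_1$. Hence $B_1=B$, and $\overline Z$ lies in the fixed locus $(H'/H)^\phi$. The orbits of the identity component of $M'$ on this locus are open, by a tangent space computation. So they are closed, and $\overline Z=Z$.
\end{proof}

For example, let a Borel subgroup act on partial flag varieties. Define steps at all torus-fixed points by one cocharacter that is negative on the roots of the Borel subgroup. These $s$-structures are recessed and split, and all projections between partial flag varieties are compatible.

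\section{Push-forward from a Smooth Variety}
\label{sect:smooth}

We now drop both the $s$-structure and the finiteness of orbits on the source. Assume that $X$ is normal. Let $Y$ be any smooth $G$-variety whose components are permuted transitively, and let $f:Y\to X$ be projective and equivariant, with image $\overline C_0$. The complex $f^!\omega_X$ is a shift of a line bundle $\cK$, which is the canonical bundle for the usual choice of $\omega_X$. For $t\in\{0,\frac12,1\}$, let $\cK^t$ denote $\cO_Y$, an equivariant square root of $\cK$ if one exists, or $\cK$, respectively.

\begin{lem}\label{lem:bb}
Every $(k,m)\in\Sigma^*_C(Rf_*\cK^t)$ satisfies $m\le t\alt C$. The inequality is strict if $t>0$ and $C<C_0$.
\end{lem}
\begin{proof}
Take $x\in C$, and let $\Gm$ act through a cocharacter computing steps at $x$. We first construct a slice; subschemes in this proof are only $\Gm$-stable. Choose an affine neighborhood of $x$ in $X\ssm\partial C$~\cite{sum}. Choose eigenfunctions on it that restrict to a regular system of parameters of $C$ at $x$. By (S3), the cotangent space at $x$ of their zero scheme has negative weights. On that scheme, an eigenfunction of weight $\ge0$ vanishing at $x$ therefore lies in all powers of the maximal ideal, so it vanishes near $x$. Setting all such functions to zero gives $S=\Spec A$, with $A=\Bbbk\oplus A_{<0}$ and $\cI A=A_{<0}$.

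The action map $G\times S\to X$ is smooth at $(1,x)$, because $G\to C$ is smooth. By equivariance it is smooth everywhere. So $\cF\mapsto\Gamma(S,\cF|_S)_m$ is an exact functor on $G$-equivariant coherent sheaves. It kills $\cI^n\cF$ for $n\gg0$, and among irreducible bundles on $C$ it detects exactly those of step $m$. Put $Y_S=f^{-1}(S)$. By flat base change,
\[
\Sigma^*_C(Rf_*\cK^t)=\{(k,m)\mid H^k(Y_S,\cK^t)_m\ne0\}.
\]

The scheme $Y_S$ is smooth, since $G\times Y_S\to Y$ is smooth. The restriction $\omega_X|_S$ is a graded dualizing complex whose $!$-fiber at $x$ has weight $\alt C$. Hence $\cK|_{Y_S}$ is the canonical bundle of $Y_S$ twisted by that weight. Let $Z$ be a component of the fixed locus of $Y_S$. Let $\eta^+$ and $-\eta^-$ be the sums of the positive and of the negative tangent weights along $Z$. Then $\cK^t|_Z$ has weight $t(\alt C-\eta^++\eta^-)$.

Since $Y_S$ is projective over $S$, it has a filtration by closed subsets whose strata are the attracting sets $Z^+$, and these are affine bundles over the components $Z$~\cite{bb}. The normal bundle $\mathcal N$ of $Z^+$ has negative weights along $Z$. The local cohomology sheaf of $\cK^t$ along $Z^+$ has an exhaustive filtration with subquotients $\cK^t\otimes\det\mathcal N\otimes(\operatorname{Sym}^n\mathcal N^*)^*$. Functions on $Z^+$ have nonpositive weights over $Z$. So every weight contributed by $Z^+$ is at most
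\[
t(\alt C-\eta^++\eta^-)-\eta^-=t\alt C-t\eta^+-(1-t)\eta^-.
\]
This proves the first assertion. If $\eta^+=0$, all cotangent weights along $Z$ are nonnegative, so $A_{<0}$ pulls back to zero near $Z$. Then a nonempty open subset of $Y$ maps into $C$, and $C=C_0$.
\end{proof}

\begin{thm}\label{thm:smooth}
The complex $\cF=Rf_*\cK^t$ is pure of degree $0$ for the baric perversity $2t\alt$. Suppose in addition that the $s$-structure is split, that all steps are divisible by some $N\ge\ell$, and that
\[
r=t\alt+(1-t)\cod
\]
is integral. Then $\cF$ is a direct sum of shifts of simple staggered sheaves of perversity $r$, each with support equal to $f(Y)$.
\end{thm}

For $t=\frac12$ these are the middle perversities, and $r$ is allowed to be resonant.

\begin{proof}
The dual of $\cF$ is a shift of $Rf_*\cK^{1-t}$. By Lemma~\ref{lem:bb} and Proposition~\ref{prop:dual}, $m\le t\alt C$ on $\Sigma^*_C(\cF)$ and $m\ge t\alt C$ on $\Sigma^!_C(\cF)$. This proves purity. For $C<C_0$, strictness and divisibility improve these bounds to
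\begin{equation}\label{eqn:gap}
m\le t\alt C-tN\ \text{ on }\Sigma^*_C(\cF),\qquad
m\ge t\alt C+(1-t)N\ \text{ on }\Sigma^!_C(\cF).
\end{equation}
Off $\partial C_0$, the complex $\cF$ is a sum of shifted irreducible bundles of step $t\alt C_0$, by Lemma~\ref{lem:ext}(3). By~\eqref{eqn:gap} and Corollary~\ref{cor:hom}(2), restriction induces an isomorphism on $\End(\cF)$. So this decomposition extends to $X$.

Shift a summand so that its bundle lies in degree $d=(1-t)\cod C_0$, which makes it a staggered sheaf off $\partial C_0$. By Lemma~\ref{lem:strip}, it has $k\le d+c-1$ on $\Sigma^*_C$ and $k\ge d+1$ on $\Sigma^!_C$. With~\eqref{eqn:gap}, this gives $\tau_C\le-1-t(N-c)$ on the first set and $\tau_C\ge1+(1-t)(N-c)$ on the second. Thus~\eqref{eqn:ic} holds, and the summand is simple.
\end{proof}

\begin{rmk}
In characteristic $0$, divisibility is not needed for $t=0$ or $1$. For $t=1$, the cohomology sheaves of $\cF$ are torsion-free on $f(Y)$~\cite{kol}. Each summand is then a shifted sheaf, so $k=d$ on $\Sigma^*_C$, and the argument works with $N=1$. The case $t=0$ is dual. We do not know whether divisibility can be dropped in the remaining cases.
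\end{rmk}

\section{Examples}
\label{sect:ex}

Let $\Bbbk$ be any field, let $A=\Bbbk[x_1,\dots,x_n]$, and let $X=\Spec A$. Let $G=\Gm^n\times\Gm$ act so that $x_i$ has weight $-1$ for the $i$th factor and weight $0$ for the others. Write $\epsilon$ for the standard character of the last factor. For $J\subset\{1,\dots,n\}$, let $C_J$ be the orbit on which exactly the $x_i$ with $i\in J$ vanish.

Choose integers $a_J$, and give the character $(\lambda,\mu)\in\Z^n\times\Z$ the step
\[
\sum_{i\in J}\lambda_i+a_J\mu
\]
on $C_J$. This $s$-structure is recessed, and it is split because the stabilizers are tori. For $\omega_X=\cO_X$ we have $\cod C_J=\alt C_J=|J|$. We use the middle perversities $r(C_J)=q(C_J)=|J|$. The perversity $r$ is moderate, so all hypotheses of~\cite[Theorems~6.5, 10.2, 11.5]{at} hold. For $J\ne\varnothing$,
\begin{equation}\label{eqn:O}
\begin{aligned}
\Sigma^*_{C_J}(\cO(\epsilon))&=\{(0,m)\mid m\le a_J\},\\
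\Sigma^!_{C_J}(\cO(\epsilon))&=\{(|J|,m)\mid m\ge a_J+|J|\}.
\end{aligned}
\end{equation}

If all $a_J$ vanish, as in~\cite[Section~12]{at}, the simple objects are shifted line bundles on coordinate subspaces. Their profiles have $e\le0$ or $e\ge c$, so they are skew-pure, although $r$ is resonant for $n\ge2$. Thus the congruence class in Theorem~\ref{thm:skew} cannot be replaced by a single perversity.

\subsection{Simple objects that are not pure}
\label{sect:line}

Take $a_J=n-1$ at the origin and $a_J=0$ elsewhere. By~\eqref{eqn:O}, $\cS=\cO(\epsilon)$ satisfies~\eqref{eqn:ic}. So it is simple, with $b(\cS)=w(\cS)=0$. At the origin, its bidegree $(0,n-1)\in\Sigma^*$ has $\kappa=n-1$ and $\beta=n-2$. Hence $\cS$ is not skew-pure for $n\ge2$, and not pure for $n\ge3$. Since $\ell=n$, it and its dual attain the bounds of Proposition~\ref{prop:crit}(3).

For $n=2$, let $\mathfrak m=(x_1,x_2)$. At the origin, $\mathfrak m(\epsilon)$ has $\Sigma^*=\{(0,m)\mid m\le0\}$ and $\Sigma^!=\{(1,1)\}\cup\{(2,m)\mid m\ge3\}$. So it is both pure and skew-pure of degree $0$. It is indecomposable, and it agrees with $\cS$ on the open orbit without being isomorphic to $\cS$. It is therefore not semisimple.

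\begin{rmk}
The gap in~\cite{at} is in Lemma~4.6, on which both purity theorems depend through Corollary~5.4. That lemma asserts that objects in the ``$\ge0$'' part of the pure-perverse construction, in baric degree $\ge w$, have staggered degree $\ge0$. But that part is defined by duality, and it contains all objects of baric degree $\ge w+1$, together with all their shifts.
\end{rmk}

\subsection{A category with no weights}

One might hope to restore purity by assigning different degrees to the simple objects. Our last example rules this out.

\begin{prop}
For $n=4$ and suitable $a_J$, there are simple staggered sheaves $\cS$, $\cS'$ of middle perversity with $\Ext^1(\cS,\cS')\ne0$ and $\Ext^1(\cS',\cS)\ne0$. Consequently, there is no assignment of weights to simple objects for which every staggered sheaf has a finite filtration whose $w$th subquotient is semisimple of weight $w$.
\end{prop}
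\begin{proof}
Let $I=(x_1x_4,x_2x_4,x_3x_4,x_1x_2x_3)$. This is the Stanley--Reisner ideal of the complex $\Delta$ consisting of the boundary of a triangle and an isolated vertex. Put $a_J=2$ at the origin. On the other orbits, put $a_J=|J|$ if $I$ vanishes on $C_J$, and $a_J=0$ otherwise.

We use Hochster's formula~\cite[Theorem~5.3.8]{bh}. In our conventions, it says that the local cohomology of a Stanley--Reisner ring at the origin has weights $\lambda$ with all $\lambda_i\ge0$, and that the weight-zero part of $H^k_{\mathfrak m}(A/I)$ is $\tilde H^{k-1}(\Delta;\Bbbk)$.

Let $C_J$ be an orbit other than the origin on which $I$ vanishes. Along $C_J$, the sheaf $I(\epsilon)$ has steps $\le|J|-1$. Near $C_J$, the ring $A/I$ is a Laurent polynomial ring over a Stanley--Reisner ring. Hochster's formula and~\eqref{eqn:O} thus give $k\ge1$ and $m\ge|J|$ on $\Sigma^!_{C_J}(I(\epsilon))$. So the inequalities~\eqref{eqn:ic} hold at $C_J$. Where $I$ does not vanish, they hold by~\eqref{eqn:O}. Hence $\cS=\cIC(C_\varnothing,\cO(\epsilon))$ agrees with $I(\epsilon)$ off the origin.

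For $k=1,2$ we have $H^k(X\ssm0,I)\cong H^k_{\mathfrak m}(A/I)$ and $\tilde H^{k-1}(\Delta;\Bbbk)=\Bbbk$. So the character $\epsilon$ occurs in $Rj_*j^*\cS$ in both bidegrees $(1,2)$ and $(2,2)$. These have $\tau=-1$ and $\tau=0$. By~\eqref{eqn:ic} and the long exact sequence, $\epsilon$ occurs in $\gr_2h^1(\cS)$ and in $\gr_2h^3(R\Gamma_0\cS)$.

Let $\cS'=\Bbbk(\epsilon)[-2]$, a simple object supported at the origin. Along the origin, $h^1(\cS)$ has steps $\le2$, and $h^k(\cS)$ has steps $\le1$ for $k\ge2$. Lemma~\ref{lem:ext}(2) therefore gives
\[
\Ext^1(\cS,\cS')=\Hom(h^1(\cS),\Bbbk(\epsilon))\ne0.
\]
Similarly, $h^3(R\Gamma_0\cS)$ has steps $\ge2$, and $h^k(R\Gamma_0\cS)$ has steps $\ge3$ for $k\le2$. Hence
\[
\Ext^1(\cS',\cS)=\Hom(\Bbbk(\epsilon),h^3(R\Gamma_0\cS))\ne0.
\]
Given weights as in the statement, these two nonsplit extensions would force each of $\cS$ and $\cS'$ to have strictly smaller weight than the other.
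\end{proof}

\end{document}
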